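\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\h{\mathrm{h}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the explicit Cassels embedding theorem]
{A short proof of the explicit Cassels embedding theorem for number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dubickas, Sha and Shparlinski bounded the least prime $p$ for which a number field of degree $d$ embeds in $\Q_p$ with finitely many prescribed elements going to units. We give a short, self-contained proof of their theorem, based on one partial fraction expansion. The proof also lowers the exponent $O(d^2)$ in their bound to $26d$.
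\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $K$ be a finitely generated field of characteristic zero. Cassels~\cite{Cassels,Addendum} showed that, for infinitely many primes $p$, one can embed $K$ in $\Q_p$ so that a given finite set of non-zero elements goes into the $p$-adic units. For number fields, Dubickas, Sha and Shparlinski~\cite[Theorem~1.2]{DSS} estimated the least such prime.

To state their result, we fix the following notation. The number field $K=\Q(\alpha_1,\ldots,\alpha_m)$ has degree $d\ge 2$, the elements $\beta_1,\ldots,\beta_n\in K$, $n\ge1$, are non-zero, and
$$
A=\sum_{i=1}^m \h(\alpha_i),\qquad B=\sum_{i=1}^n \h(\beta_i),
$$
where $\h$ is the absolute logarithmic Weil height. We call a prime $p$ \emph{suitable} if some embedding $\sigma:K\hookrightarrow\Q_p$ satisfies
$$
|\sigma(\beta_1)|_p=\cdots=|\sigma(\beta_n)|_p=1.
$$
We also write $\log^+x=\max\{1,\log x\}$.

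\begin{theorem}[Dubickas, Sha and Shparlinski]\label{old}
If no $\alpha_i$ is rational, then there is a suitable prime
$$
p\le m^d e^{dA}\left(dnA+dB+dn\log^+m\right)^{O(d^2)}.
$$
\end{theorem}

The proof in~\cite{DSS}, which is the only one we know of, has two substantial parts. One expands each $\beta_i^{\pm1}$ in a power basis and bounds the coefficients by inverting a Vandermonde matrix. The other shows that a product of consecutive values of a polynomial has many prime divisors. It combines a geometric lower bound for this product with estimates for the power of each prime in it, which rest on results of Konyagin~\cite{Kon} and of Konyagin and Steger~\cite{KS} on polynomial congruences, and on a Mertens-type bound for a sum over primes.

\subsection{Main results}
We prove the following stronger statement without any of these tools.

\begin{theorem}\label{main}
There is a suitable prime
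$$
p\le e^{dA}(d+A+B)^{26d}.
$$
\end{theorem}

Theorem~\ref{old} follows at once, since $2\le d+A+B\le dnA+dB+dn\log^+m$.

A cyclotomic field is generated by a root of unity, which has height zero. So the case $A=0$ gives:

\begin{corollary}\label{cyclotomic}
If $K$ is a cyclotomic field, then there is a suitable prime $p\le (d+B)^{26d}$.
\end{corollary}

This contains~\cite[Theorem~1.6]{DSS}, which is proved there by a separate argument and has an additional factor, depending on the order of the root of unity, in its exponent.

\subsection{Approach}
We keep the frame of~\cite{Cassels,DSS}: choose a primitive element of $K$, find a root of its minimal polynomial $f$ modulo a prime outside a small exceptional set, and lift the root by Hensel's lemma. Within this frame we make two changes.

The main one is to work with the \emph{least common multiple} of consecutive values of $f$ instead of their product. A prime power dividing the least common multiple divides a single value, so there are no solutions of congruences to count. A partial fraction expansion shows that the least common multiple is exponentially large on any interval that stays far enough from the complex roots of $f$, and the pigeonhole principle supplies such an interval near the origin.

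This way of producing primes is modelled on Nair's proof~\cite{Nair} of Chebyshev's lower bound. Least common multiples of quadratic sequences were bounded by Farhi~\cite{Farhi} and Oon~\cite{Oon}, and the argument with algebraic integers that we use for a general polynomial is due to Hong, Luo, Qian and Wang~\cite[Lemma~3.1]{HLQW}. It takes only a few lines and is given in full below. What we add to it is the choice of the interval, which makes the bound independent of the coefficients of $f$, and the application to embeddings.

The second change is to read off the primes that are exceptional for $\beta_i$ from the first and last coefficients of its own minimal polynomial. No power basis is then needed.

\section{A primitive element of small height}

\subsection{Definitions and main result}
The Mahler measure of a polynomial $f=a(X-z_1)\cdots(X-z_k)\in\C[X]$ is
$$
M(f)=|a|\prod_{i=1}^k\max\{1,|z_i|\}.
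$$
If $\gamma\in K$ has minimal polynomial $g$ over $\Z$, then its height is given by either of the two standard formulas
\begin{equation}\label{height}
\h(\gamma)=\frac{\log M(g)}{\deg g}
=\frac1d\sum_v [K_v:\Q_v]\log\max\{1,|\gamma|_v\};
\end{equation}
see~\cite[Proposition~1.6.6]{BG}. Here $v$ runs over the places of $K$, and $|\cdot|_v$ extends the usual real or $p$-adic absolute value of $\Q$.

The textbook proof of the primitive element theorem gives the following variant of~\cite[Theorem~2.1]{DSS}.

\begin{lemma}\label{primitive}
We have $K=\Q(\alpha)$ for some $\alpha$ with $\h(\alpha)\le A+2\log d$.
\end{lemma}

\subsection{Proof of Lemma~\ref{primitive}}
Deleting redundant generators does not increase $A$, so we may assume that $m\le d$. Let $\tau_1,\ldots,\tau_d$ be the embeddings of $K$ in $\C$. The polynomial
$$
\prod_{k=2}^d\ \sum_{i=1}^m\bigl(\tau_k(\alpha_i)-\tau_1(\alpha_i)\bigr)X_i
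$$
is non-zero and has degree $d-1$, so it does not vanish at some point $(c_1,\ldots,c_m)\in\{1,\ldots,d\}^m$. Put $\alpha=\sum_i c_i\alpha_i$. Then $\tau_k(\alpha)\ne\tau_1(\alpha)$ for $k\ge2$, and hence $K=\Q(\alpha)$. The ratio of $\max\{1,|\alpha|_v\}$ to $\prod_i\max\{1,|\alpha_i|_v\}$ is at most $1$ at the finite places and at most $dm\le d^2$ at the infinite ones. The bound now follows from~\eqref{height}.
\qed

\section{Roots of polynomials modulo a prime}

\subsection{Main result}
The next statement takes the place of~\cite[Theorem~4.2]{DSS}.

\begin{theorem}\label{root}
Let $f\in\Z[X]$ have degree $d\ge1$, and let $Q$ be a non-zero integer. Let $U\ge 9d$ be an integer with $M(f)\le2^U$ and $|Q|\le 2^U$. Then $f$ has a root modulo some prime $p\nmid Q$ with
$$
p\le M(f)\,U^{4d}.
$$
\end{theorem}

\subsection{Least common multiples of polynomial values}

\begin{lemma}\label{lcm}
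Let $f\in\Z[X]$ have degree $d\ge1$, and let $L\ge1$ be an integer. Then there is an integer $T\ge0$ with $T+L\le 8dL$ such that $f(T),\ldots,f(T+L)$ are non-zero and
$$
D=\lcm\bigl(f(T),\ldots,f(T+L)\bigr)>2^L.
$$
\end{lemma}

\begin{proof}
One of the $d+1$ disjoint strips
$$
5kL<\operatorname{Re} z<5(k+1)L,\qquad k=0,\ldots,d,
$$
contains no root of $f$. For this $k$, put $T=(5k+2)L$. Then $T+L\le 8dL$, and each of $T,\ldots,T+L$ is at distance at least $2L$ from every root of $f$.

Let $z$ be a root of $f$ and let $x\in\{T,\ldots,T+L\}$. The number $1/(x-z)$ is a root of $Y^df(x-1/Y)\in\Z[Y]$, whose leading coefficient is $f(x)$. Hence $f(x)/(x-z)$ is an algebraic integer, and so is $D/(x-z)$. The partial fraction expansion
$$
\frac{D\cdot L!}{(T-z)(T+1-z)\cdots(T+L-z)}
=\sum_{j=0}^L(-1)^j\binom Lj\frac{D}{T+j-z}
$$
therefore shows that its left side is a non-zero algebraic integer. Some conjugate of it has modulus at least $1$, and this conjugate is the same expression evaluated at a root of $f$. Consequently,
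$$
1\le \frac{D\cdot L!}{(2L)^{L+1}}<\frac{D}{2^L},
$$
as required.
\end{proof}

\subsection{Proof of Theorem~\ref{root}}
Apply Lemma~\ref{lcm} with $L=U^3$. For $x\ge0$ and $z\in\C$ we have $|x-z|\le(1+x)\max\{1,|z|\}$. So, for $x\in\{T,\ldots,T+L\}$,
\begin{equation}\label{values}
0<|f(x)|\le M(f)(9dL)^d\le M(f)\,U^{4d}\le 2^{(4d+1)U}\le 2^{U^2}.
\end{equation}
Every prime power dividing $D$ divides one of these values, and so is at most $2^{U^2}$. As $D>2^{U^3}$, the number $D$ has more than $U$ distinct prime divisors, whereas $Q$ has at most $U$. Thus some prime $p\nmid Q$ divides one of the values $f(x)$, and $p\le M(f)\,U^{4d}$ by~\eqref{values}.
\qed

\section{The embedding theorem}

\subsection{Exceptional primes}\label{exceptional}
Take $\alpha$ as in Lemma~\ref{primitive}, and let $f=a(X-z_1)\cdots(X-z_d)$ be its minimal polynomial over $\Z$. The resultant of $f$ and $f'$ is a non-zero integer. Since $|z_i-z_j|\le2\max\{1,|z_i|\}\max\{1,|z_j|\}$, it satisfies
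\begin{equation}\label{resultant}
|\Res(f,f')|=|a|^{2d-1}\prod_{i\ne j}|z_i-z_j|\le 2^{d^2}M(f)^{2d}.
\end{equation}
Let $g_i$ be the minimal polynomial of $\beta_i$ over $\Z$, and let $b_i\ne0$ be the product of its leading and constant coefficients. Both coefficients have modulus at most $M(g_i)$, so by~\eqref{height},
\begin{equation}\label{ends}
|b_1\cdots b_n|\le e^{2dB}.
\end{equation}
Put
$$
Q=\Res(f,f')\,b_1\cdots b_n.
$$

\emph{Every prime $p\nmid Q$ modulo which $f$ has a root is suitable.} Indeed, the root is simple because $p\nmid\Res(f,f')$. By Hensel's lemma it lifts to a root $\eta\in\Z_p$ of $f$, and $\alpha\mapsto\eta$ defines an embedding $\sigma:K\hookrightarrow\Q_p$. Now consider the equation $g_i(\sigma(\beta_i))=0$, recalling that $p\nmid b_i$. If $|\sigma(\beta_i)|_p>1$, then its leading term is $p$-adically larger than all the other terms. If $|\sigma(\beta_i)|_p<1$, then the same is true of its constant term. Both cases contradict the ultrametric inequality, so $|\sigma(\beta_i)|_p=1$.

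\subsection{Proof of Theorem~\ref{main}}
Put $R=d+A+B$, so that $R\ge d\ge2$. By Lemma~\ref{primitive} and the inequality $2\log d\le d$,
$$
M(f)=e^{d\h(\alpha)}\le d^{2d}e^{dA}\le e^{dR}.
$$
Together with~\eqref{resultant} and~\eqref{ends}, this gives
$$
\log|Q|\le d^2+2d^2R+2dR\le 4R^3.
$$
As $e^4<2^6$, the hypotheses of Theorem~\ref{root} hold with $U=\lceil 6R^3\rceil$, and $U\le R^6$ because $R^3\ge8$. We obtain a prime $p\nmid Q$, modulo which $f$ has a root, with
$$
p\le M(f)\,U^{4d}\le d^{2d}e^{dA}R^{24d}\le e^{dA}R^{26d}.
$$
By Section~\ref{exceptional}, this prime is suitable.
\qed

\section{Comments}

The gain in the exponent comes from the range of the argument of $f$. To avoid the prime divisors of $Q$, the proof in~\cite{DSS} evaluates $f$ at integers as large as $(\log Q)^{cd}$, with an absolute constant $c$. Here the integers are at most $U^4$, whatever the degree. We have not tried to optimise the constants $4$ and $26$.

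The same gain applies to simple roots of polynomials. Let $f\in\Z[X]$ be irreducible of degree $d\ge2$, with coefficients of modulus at most $H$. Landau's inequality gives $M(f)\le H\sqrt{d+1}$. So, by~\eqref{resultant}, Theorem~\ref{root} applies with $Q=\Res(f,f')$ and some $U=O(d^2\log^+H)$. Hence $f$ has a simple root modulo a prime
$$
p\le H(d\log^+H)^{O(d)},
$$
whereas~\cite[Corollary~4.3]{DSS} has the exponent $O(d^2)$. We do not claim that this bound is sharp. For monic $f$, Bella\"iche~\cite[Th\'eor\`eme~16]{Bel} obtains a bound polynomial in $d$ and $\log^+ H$, conditionally on the Generalized Riemann Hypothesis and Artin's conjecture.

\begin{thebibliography}{99}

\bibitem{Bel}
J.~Bella\"iche, \emph{Th\'eor\`eme de Chebotarev et complexit\'e de Littlewood}, arXiv:1308.1022.

\bibitem{BG}
E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, Cambridge, 2006.

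\bibitem{Cassels}
J.~W.~S.~Cassels, \emph{An embedding theorem for fields}, Bull. Austral. Math. Soc. \textbf{14} (1976), 193--198.

\bibitem{Addendum}
J.~W.~S.~Cassels, \emph{An embedding theorem for fields: Addendum}, Bull. Austral. Math. Soc. \textbf{14} (1976), 479--480.

\bibitem{DSS}
A.~Dubickas, M.~Sha and I.~E.~Shparlinski, \emph{Explicit form of Cassels' $p$-adic embedding theorem for number fields}, Canad. J. Math. \textbf{67} (2015), 1046--1064. Statements are numbered as in arXiv:1401.6819.

\bibitem{Farhi}
B.~Farhi, \emph{Nontrivial lower bounds for the least common multiple of some finite sequences of integers}, J. Number Theory \textbf{125} (2007), 393--411.

\bibitem{HLQW}
S.~Hong, Y.~Luo, G.~Qian and C.~Wang, \emph{Uniform lower bound for the least common multiple of a polynomial sequence}, C. R. Math. Acad. Sci. Paris \textbf{351} (2013), 781--785; arXiv:1308.6458.

\bibitem{Kon}
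S.~V.~Konyagin, \emph{On the number of solutions of an $n$th degree congruence with one unknown}, Mat. Sb. \textbf{109} (1979), 171--187.

\bibitem{KS}
S.~V.~Konyagin and T.~Steger, \emph{On polynomial congruences}, Math. Notes \textbf{55} (1994), 596--600.

\bibitem{Nair}
M.~Nair, \emph{On Chebyshev-type inequalities for primes}, Amer. Math. Monthly \textbf{89} (1982), 126--129.

\bibitem{Oon}
S.-M.~Oon, \emph{Note on the lower bound of least common multiple}, Abstr. Appl. Anal. \textbf{2013}, Article ID 218125.

\end{thebibliography}

\end{document}
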